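# Rectangular Wilson Loops on the Noncommutative Plane: All Orders of the $1/N$ Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum, to all orders in the coupling and at finite $\theta$, the diagrams of every genus $G$ for a rectangular Wilson loop in the two-dimensional noncommutative $U_\theta(N)$ gauge theory. The Laplace image of the genus-$G$ term is a finite sum of $2G$-fold integrals of piecewise rational functions. The $1/\theta$ series of this term starts with $\theta^{-2G}$ and converges for $\sigma\theta>1$, where $\sigma$ is the string tension. At large area $A$, each term with $G\ge1$ behaves as $e^{iA/\theta}\ln^{2G-1}(\sigma A)/\sigma A$, with a positive coefficient which we compute. This establishes for rectangles the power-like decay conjectured by Ambjørn, Dubin and Makeenko. It also yields, genus by genus, the Aharonov–Bohm phase observed in lattice simulations.

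## 1 Introduction

On the noncommutative plane the coordinates obey $[\hat x_1,\hat x_2]=i\theta$, and fields are multiplied with the star-product. The $U_\theta(N)$ Yang–Mills theory has the action

$$S=\frac1{4g^2}\int d^2x\ {\rm tr}\,\mathcal F_{\mu\nu}^2 ,\tag{1.1}$$

where $\mathcal F_{\mu\nu}$ contains the star-commutator of the gauge fields. At fixed $\sigma=g^2N/2$, the average of the noncommutative Wilson loop [1] has the topological expansion

$$\langle W\rangle=\sum_{G\ge0}N^{-2G}\,W^{(G)},\qquad W^{(0)}=e^{-\sigma A}.\tag{1.2}$$

We consider an anticlockwise rectangle of area $A=RT$ and write $\bar A=\sigma A$, $\bar\theta=\sigma\theta$, $\mu=1/\bar\theta$.

Low orders in $g^2$ were studied in [2, 3, 4]. The closest earlier work is that of Ambjørn, Dubin and Makeenko [5], who summed all diagrams of genus one. They represented $W^{(1)}$ by a multiple integral and reduced the Laplace image of its large $\theta$ limit to a double integral. They stated, deferring the derivations, that this limit gives the $\theta^{-2}$ term of the $1/\theta$ series and decays as $\ln\bar A/\bar A$. They also conjectured a power-like decay for all $G\geq1$ in the range $\sigma^{-1}\ll A\ll\theta$. At finite $\theta$, simulations [6, 7] found that large loops acquire the phase $A/\theta$. To our knowledge this phase has not been derived, and no term with $G\ge2$ has been summed.

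Here we treat all $G$ and all $\theta>0$. Write

$$W^{(G)}=e^{iA/\theta}\Big(\frac{\mu}{2\pi}\Big)^{2G}w_G(\bar A,\mu),\qquad \int_0^\infty d\bar A\,e^{-\beta\bar A}\,w_G=\mathcal Z_G(1,\beta).\tag{1.3}$$

Our main result is that, for $G\geq1$,

$$\mathcal Z_G(p,\beta)=\sum_{\Gamma}\int d^{2G}k\ \big[1+V_O\,\Delta(p)\big]\prod_{v\ne O}V_v\ \prod_{e}\Delta(k_e).\tag{1.4}$$

The sum runs over the finitely many connected ribbon graphs $\Gamma$ with the following properties.

- There are $2G$ four-valent vertices, around which incoming and outgoing lines alternate.
- One external line of momentum $p$ enters the graph. Another leaves it, at a vertex called $O$.
- There is no closed index loop.

Momentum is conserved at each vertex, and $e$ runs over all lines except the outgoing external one. The line factor and the factor of a vertex $k_1,k_2\to q_1,q_2$ are

$$\Delta(k)=\frac1{\beta+j(k)+i\mu k},\qquad V=j(q_1-k_1)+j(q_1-k_2)-j(q_1)-j(q_2).\tag{1.5}$$

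Here $j(k)\to|k|$ when the gauge propagator's regularization is removed. We show that this limit exists, and we give a recursion for it that contains no regulator.

Two consequences follow. First, $w_G$ is analytic in $\mu$ in the strip $|{\rm Im}\,\mu|<1$. The $1/\theta$ series of $W^{(G)}$ therefore starts with $\theta^{-2G}$ and converges for $\sigma\theta>1$, at any area.

Second, for every $G\ge1$ and $\bar A\to\infty$,

$$W^{(G)}=e^{iA/\theta}\,\frac{\bar\theta^2}{1+\bar\theta^2}\,\frac{\kappa^{2G}}{(2G-1)!}\,\frac{\ln^{2G-1}\bar A}{\bar A}\Big[1+O\Big(\frac1{\ln\bar A}\Big)\Big],\qquad \kappa=\frac{2\bar\theta}{\pi(1+\bar\theta^2)}.\tag{1.6}$$

For each $G$ the error is uniform when $\bar\theta$ is bounded away from zero, so both $A\ll\theta$ and $A\gg\theta$ are covered. The asymptote quoted in [5] is the case $G=1$, $\bar\theta\to\infty$. These statements concern the coefficients of (1.2). We do not control the sum over $G$ at finite $N$.

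The tools come from the theory of disordered conductors. Directed propagation in a random potential was mapped to a ferromagnet in [8], and the Dyson–Maleev form of such models is developed in [9] and in the second paper of [8]. The random operator met below is a chiral relative of the critical power-law banded matrices [10]. Their dynamical scaling [11] suggested the form of (1.6), but is not used in its derivation. Large spins with a similar retarded interaction were studied in [12].

Section 2 expresses the loop through two resolvents, and Section 3 derives (1.4). The regularization is removed in Section 4. Section 5 treats the $1/\theta$ expansion and checks the genus-one term against [3, 5]. Section 6 derives (1.6). Two appendices contain the technical estimates.

## 2 Generalities: the loop as a product of resolvents

In the axial gauge $\mathcal A_1=0$ the field $\mathcal A\equiv\mathcal A_2$ is Gaussian, with the propagator [3]

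$$\langle\mathcal A_{il}(z)\,\mathcal A_{l'i'}(0)\rangle=\delta_{ii'}\delta_{ll'}\,\frac\sigma N\,\big[j_\infty-j(z_1)\big]\,\delta(z_2).\tag{2.1}$$

The physical choice is $j(z)=|z|$, with an arbitrary constant $j_\infty$. We regularize it by smooth, even functions $j\geq0$ with $j(0)=0$, equal to $j_\infty$ at large $|z|$. We require

$$|j'(z)|\le C,\qquad |zj''(z)|\le C,\qquad j\to|z|,\qquad j'\to{\rm sign}\,z .\tag{2.2}$$

Constants $C$ never depend on the regularization. We remove the regularization in the Laplace image, at $\beta>0$. The result will not depend on the family (2.2).

Represent $\hat x_2=u$ and $\hat x_1=i\theta\partial_u$. The Weyl kernel of the field is

$$\mathcal A(u,u')=\int\frac{dx_1}{2\pi\theta}\,e^{-ix_1(u-u')/\theta}\,\mathcal A\Big(x_1,\frac{u+u'}2\Big).$$

Then (2.1) becomes

$$\langle\mathcal A_{il}(u_1,u_2)\,\mathcal A_{l'i'}(u_3,u_4)\rangle=\frac{\delta_{ii'}\delta_{ll'}}N\,J(u_1-u_2)\,\delta(u_1-u_4)\,\delta(u_2-u_3),\tag{2.3}$$

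$$\int du\,J(u)\,e^{iku/\theta}=\sigma\,[j_\infty-j(k)].\tag{2.4}$$

Without regularization, $J(u)=\sigma\theta/\pi u^2$.

Denote the side $R$ by $p$. Conjugation by $X=e^{ipu/\theta}$ translates by $p$ along the first axis. With $D=\partial_u+i\mathcal A$, the parallel transporter along a side of length $T$ is $U=e^{-TD}e^{T\partial_u}$. The holonomy of the rectangle is therefore

$$X^{-1}UX\,U^{-1}=e^{ipT/\theta}\,X^{-1}e^{-TD}X\,e^{TD}.\tag{2.5}$$

By translation invariance, its average is $\langle W\rangle$ times the identity. Define

$$\mathcal Z(p,\beta)=\sigma\int_0^\infty dT\,e^{-sT-ipT/\theta}\,\langle W\rangle,\qquad s=\sigma\beta .\tag{2.6}$$

We use the identity

$$\int_0^\infty dT\,e^{-sT}e^{-TD}Xe^{TD}=\int\frac{d\varepsilon}{2\pi}\,\big(\tfrac s2+D+i\varepsilon\big)^{-1}X\,\big(\tfrac s2-D-i\varepsilon\big)^{-1}.$$

The shift by $i\varepsilon$ is a conjugation by $e^{i\varepsilon u}$, combined with a translation of $\mathcal A$ that preserves (2.1). The averaged kernel thus depends on $\varepsilon$ only through $e^{-i\varepsilon(u-u')}$, and the $\varepsilon$ integral produces the identity operator. Its coefficient gives

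$$\mathcal Z=\frac\sigma N\int du\,e^{-ipu/\theta}\,\big\langle{\rm tr}\,\mathcal G_+(u,0)\,\mathcal G_-(0,u)\big\rangle,\qquad \mathcal G_\pm=\big(\tfrac s2\pm D\big)^{-1}.\tag{2.7}$$

## 3 The replica representation and the graphs of genus $G$

All identities in this section hold order by order in $J$.

### 3.1 Fermionic replicas

Introduce Grassmann fields $\psi^I_i(u)$ with $N$ colours $i$ and $2n$ flavours $I$. The action is $\int\bar\psi\,(D+\frac s2\tau_3)\,\psi$, where $\tau_3={\rm diag}(1_n,-1_n)$. The first $n$ flavours, labelled $a$, have the propagator $\mathcal G_+$. The others, labelled $\alpha$, have the propagator $-\mathcal G_-$.

Each closed fermion loop carries a factor $n$. Every order is a polynomial in $n$, and setting $n=0$ discards these loops.

Let $S^I{}_K=\sum_i\bar\psi_{iK}\psi^I_i$. At $n=0$, and with no sum over $a$ or $\alpha$,

$$\langle S^a{}_\alpha(u)\,S^\alpha{}_a(0)\rangle=\big\langle{\rm tr}\,\mathcal G_+(u,0)\,\mathcal G_-(0,u)\big\rangle .\tag{3.1}$$

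Averaging with (2.3) and reordering the four fermions replaces the gauge field by the weight

$$\exp\Big(\frac1{2N}\int du\,du'\,J(u-u')\ {\rm tr}\,S(u)S(u')\Big).\tag{3.2}$$

What remains are free correlators of $S$. Regard $u$ as Euclidean time. They are then ordered ground-state averages of the $gl(2n)$ generators,

$$[S^I{}_K,S^{I'}{}_{K'}]=\delta^I_{K'}S^{I'}{}_K-\delta^{I'}_KS^I{}_{K'},\tag{3.3}$$

with the Hamiltonian $\frac s2{\rm tr}\,\tau_3S$. In the ground state the flavours $a$ are empty and the flavours $\alpha$ are filled. With the usual value $1/2$ of the step function at zero,

$$S^a{}_\alpha|0\rangle=0,\quad \langle0|S^\alpha{}_a=0,\quad S^a{}_{a'}|0\rangle=-\tfrac N2\delta^a_{a'}|0\rangle,\quad S^\alpha{}_{\alpha'}|0\rangle=\tfrac N2\delta^\alpha_{\alpha'}|0\rangle .\tag{3.4}$$

Relations (3.3) and (3.4) determine every correlator, as one sees by commuting each $S^a{}_\alpha$ to the right. We may therefore use any realization of them.

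### 3.2 The Dyson–Maleev oscillators

Take $n\times n$ matrices of oscillators with $[b^a{}_\alpha,\bar b^{\alpha'}{}_{a'}]=N^{-1}\delta^a_{a'}\delta^{\alpha'}_\alpha$ and $b|0\rangle=0$. Put

$$S=N\big(:\!P\!:-\tfrac12\big),\qquad P=\begin{pmatrix}b\bar b&b-b\bar bb\\ \bar b&1-\bar bb\end{pmatrix}=\begin{pmatrix}b\\1\end{pmatrix}\begin{pmatrix}\bar b&1-\bar bb\end{pmatrix}.\tag{3.5}$$

Conditions (3.4) are evident. No monomial contains more than one $\bar b$, so commutators involve single contractions only, and (3.3) follows directly. For instance,

$$[S^a{}_\alpha,S^{\alpha'}{}_{a'}]=N:\!\big[\delta^a_{a'}(1-\bar bb)^{\alpha'}{}_\alpha-\delta^{\alpha'}_\alpha(b\bar b)^a{}_{a'}\big]\!:\,.$$

With $d=b(u)-b(u')$, the factorized form of $P$ gives

$${\rm tr}\,P(u)P(u')={\rm tr}\,[1-\bar b(u)d]\,[1+\bar b(u')d].$$

Since ${\rm tr}\,P$ is constant, we obtain

$$\mathcal Z=N\sigma\int du\,e^{-ipu/\theta}\,\big\langle(b-b\bar bb)^a{}_\alpha(u)\ \bar b^\alpha{}_a(0)\big\rangle_{n=0},\tag{3.6}$$

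where the average is taken with the action

$$N\!\int du\,{\rm tr}\,\bar b(\partial_u+s)b+\frac N2\int du\,du'\,J(u-u')\,{\rm tr}\Big[\big(\bar b(u)-\bar b(u')\big)d+\bar b(u)\,d\,\bar b(u')\,d\Big].\tag{3.7}$$

A contraction inside a single vertex closes an index loop and vanishes at $n=0$. Normal ordering therefore needs no further attention.

### 3.3 The graphs

Pass to the modes $e^{iku/\theta}$, and orient each line from its $\bar b$ end to its $b$ end. By (2.4), the quadratic part of (3.7) gives the line $\Delta(k)/N\sigma$. This sums a geometric series in $J$, which converges for $\beta>\sup j$.

The quartic part involves

$$\int du\,J(u)\,e^{-iq_1u/\theta}\,(e^{ik_1u/\theta}-1)(e^{ik_2u/\theta}-1)=\sigma V ,$$

so the ribbon vertex is $-N\sigma V$. Each loop has the measure $dk/2\pi\theta$, and hence carries the factor $\lambda=\mu/2\pi N$.

The source $-b\bar bb$ in (3.6) has the index structure of a quartic vertex whose outgoing external line is deleted. We call it the cubic vertex. The two terms of the source thus give the bracket in (1.4).

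A graph with $\ell$ vertices has $2\ell-1$ internal lines and $\ell$ loops. At $n=0$ only graphs without closed index loops survive. After the external lines are removed, such a graph has exactly one face, so Euler's formula makes $\ell$ even. The signs of the vertices therefore cancel. The graphs are rooted and have no symmetry factors. We conclude that

$$\mathcal Z=\sum_{G\geq0}\lambda^{2G}\mathcal Z_G,\qquad \mathcal Z_0=\Delta(p),\tag{3.8}$$

with $\mathcal Z_G$ given by (1.4). Comparing powers of $N$ identifies $\lambda^{2G}\mathcal Z_G$ with the sum of all gauge-theory diagrams of genus $G$.

For regularized $j$ the vertices are bounded and $\Delta=O(1/|k|)$. A subgraph with $h\ge2$ vertices then has degree at most $1-h$, so all integrals converge absolutely. For $j=|k|$, $\mathcal Z_G$ is homogeneous of degree $-1$ in $(p,\beta)$, which gives (1.3).

## 4 Removal of the regularization

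### 4.1 Skeletons and a Ward identity

The vertex is a second difference of $j$:

$$V=-k_1k_2\int_0^1\!\!\int_0^1dt_1dt_2\ j''(q_1-t_1k_1-t_2k_2).\tag{4.1}$$

Let $M$ be the largest modulus of the four momenta. If $|k_1|,|k_2|\le M/8$, the argument of $j''$ is of order $M$. Otherwise we use $|V|\le C\min(|k_1|,|k_2|)$, which follows from the bound on $j'$. In both cases

$$|V|\le C\,|k_1k_2|/M .\tag{4.2}$$

Summing chains of one-particle irreducible parts, we write

$$\mathcal Z=\hat\Delta(p)\,[1+p\,\Pi(p)],\qquad \hat\Delta(p)^{-1}=\Delta(p)^{-1}-p\,\Sigma(p).\tag{4.3}$$

Here $p\Sigma$ collects the irreducible graphs with quartic $O$, and $p\Pi$ those with cubic $O$. The explicit factor $p$ comes from the vertex at which the external line enters. That vertex differs from $O$, since otherwise an index loop would close.

Both $\Sigma$ and $\Pi$ are sums over skeletons, that is, irreducible graphs without self-energy subgraphs, whose lines are $\hat\Delta$. We denote their integrands by $I_\Gamma(p,k)$ and $I'_\Gamma(p,k)$. All these quantities are formal series in $\lambda^2$.

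At $p=0$ the derivative of the holonomy with respect to $p$ is an integral of $U\,\partial_1\mathcal A\,U^{-1}$ along the side, with $U$ the transporter to the running point. The averaged trace is cyclic and $\langle\mathcal A\rangle=0$, so $\partial_p\langle W\rangle=0$ at $p=0$. For regularized $j$ this means $\mathcal Z=(\beta+i\mu p)^{-1}+o(p)$. Comparison with (4.3) gives

$$\Sigma(0)=-\beta\,\Pi(0).\tag{4.4}$$

Consequently, the following equations hold exactly:

$$\Pi(p)=\sum_\Gamma\lambda^\ell\!\int d^\ell k\,I'_\Gamma(p,k),\qquad \Sigma(p)=-\beta\,\Pi(0)+\sum_\Gamma\lambda^\ell\!\int d^\ell k\,\big[I_\Gamma(p,k)-I_\Gamma(0,k)\big].\tag{4.5}$$

Their right-hand sides involve $\Sigma$ only at lower orders. We now show that one may put $j=|k|$ under these integrals. Equations (4.3) and (4.5) are then the regulator-free form of (1.4).

### 4.2 Power counting

Suppose that $|\hat\Delta(k)|\le C/(|\beta|+|k|)$ at the orders already treated. Appendix A closes this induction. Attach to each line the momentum factor supplied by (4.2) at its end. This gives

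$$|I_\Gamma|\le C\rho\prod_vM_v^{-1},\qquad |pI'_\Gamma|\le C\rho\,\frac{|p|M_O}{|q_1q_2|}\prod_vM_v^{-1},\qquad \rho=\prod_{e\ {\rm internal}}\frac{|k_e|}{|\beta|+|k_e|},\tag{4.6}$$

where $q_1,q_2$ are the lines entering the cubic vertex.

We use the standard decomposition into sectors [13]. Order the moduli of $p$ and of the internal momenta, and select independent momenta starting from the smallest. Every momentum is then comparable with one of $\ell+1$ ordered scales, one of which can be taken to be $|p|$.

Let $t_i\le1$ be the ratios of neighbouring scales. Let $H_i$ be the subgraph of the lines above the $i$th gap. We call these lines hard and the others soft. Apart from $\rho$, each bound (4.6), multiplied by the measure, is at most

$$C\prod_{i=1}^{\ell}t_i^{\,\omega(H_i)}\,\frac{dt_i}{t_i}.\tag{4.7}$$

Consider a component of $H$ with $h$ vertices and $E$ legs that are not its own internal lines. External legs are included in $E$, and $O$ counts as four-valent. The component has $h+1-E/2$ loops. Hence, for $\Sigma$,

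$$\omega(H)=\omega_0(H)\equiv\sum_{\rm components}(E/2-1).\tag{4.8}$$

In a skeleton, each component other than the whole graph has $E\ge4$. So $\omega\ge1$, except at the gap that separates $p$ from all the internal momenta. That gap has $\omega=0$, and it is the one treated by the subtraction in (4.5).

For $\Pi$, let $\nu$ be the number of soft lines among $q_1,q_2$. There are three cases.

- If $p$ is soft and $O\notin H$, then $\omega=\omega_0\ge1$.
- If $p$ is soft and $O\in H$, then $\omega=\omega_0+1-\nu$. Momentum conservation at $O$ forces $\nu\le1$, and $\nu=1$ implies that $H$ is not the whole graph. Thus again $\omega\ge1$.
- If $p$ is hard, let $m$ be the number of soft lines entering the component that carries $p$. This component contains $O$ and has $E/2-1=m\geq\nu$. Therefore

$$\omega=m-\nu+\sum_{\text{other components}}(E/2-1)\ \ge0 .\tag{4.9}$$

The gaps with $\omega=0$ in the last case are cut off by $\rho$. Thus $\Pi$ converges absolutely. Appendix A gives a bound on $I_\Gamma(p,k)-I_\Gamma(0,k)$ that is also integrable and independent of the regularization. Dominated convergence then yields the limit $j\to|k|$ at every genus.

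## 5 The $1/\theta$ expansion

### 5.1 Analyticity

Put $j=|k|$, and let $\mu$ range over a compact subset of $|{\rm Im}\,\mu|<1$. Both numbers $1\pm i\mu$ then have positive real part. Hence, for some $\epsilon>0$,

$$|\Delta(k)|\le\frac C{|\beta|+|k|}\qquad\text{when}\quad|\arg\beta|\le\frac\pi2+\epsilon .\tag{5.1}$$

The estimates of Section 4.2 and Appendix A apply throughout this domain. So $\mathcal Z_G(1,\beta)$ is analytic in $(\beta,\mu)$. It is $O(1/|\beta|)$ at infinity and grows at most like a power of $\ln|\beta|$ at the origin. Therefore

$$w_G=\int_{\mathcal H}\frac{d\beta}{2\pi i}\,e^{\beta\bar A}\,\mathcal Z_G(1,\beta),\tag{5.2}$$

where $\mathcal H$ consists of the rays $\arg\beta=\pm(\pi/2+\epsilon)$, joined by an arc of radius $1/\bar A$.

The integral converges uniformly in $\mu$, so $w_G$ is analytic in the strip. By (1.3), the $1/\theta$ series of $W^{(G)}$ converges for $\sigma\theta>1$ and has no term below $\theta^{-2G}$. The coefficient of $\theta^{-2G}$ does not vanish identically, by Section 6.

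In particular, the coefficient of $\theta^{-k}$ in (1.2) receives contributions from the genera $G\le k/2$ only. For $k=2$ this is the relation announced in Eq. (1.7) of [5].

### 5.2 The genus-one term

For $G=1$ there is a single graph. Its internal momenta are $q_1$, $q_2$ and $k=q_1+q_2-p$. Put $f_i=f(q_i)$, where $f(q)=j(q-p)-j(q)$. The first vertex equals $f_1+f_2$, and

$$V_O+\Delta(p)^{-1}=f_1+f_2+\Delta(q_1)^{-1}+\Delta(q_2)^{-1}-\Delta(k)^{-1}.$$

Insert this in (1.4) with regularized $j$. The term $f_1\Delta(q_1)[\Delta(k)-\Delta(q_2)]$ integrates to zero over $q_2$, and likewise with $1\leftrightarrow2$. The terms $f_1\Delta(q_2)\Delta(k)$ and $f_2\Delta(q_1)\Delta(k)$ combine into a second difference of $j$.

Letting $j\to|k|$ at $p=1$, and writing $x_+=\max(x,0)$, we find

$$\mathcal Z_1=\Delta(1)^2\Big[\int dq_1dq_2\,(f_1+f_2)^2\,\Delta(q_1)\Delta(q_2)\Delta(k)-2\int dq\,dk\,(1-|q-k|)_+\,\Delta(q)\Delta(k)\Big].\tag{5.3}$$

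This formula passes two independent checks.

First, set $\mu=0$, $q_1=1-\bar\zeta$ and $q_2=1+\bar\eta$. The kernels of [5] are $\mathcal K_{00}=f_1f_2$, $\mathcal K_{11}=f_1^2$ and $\mathcal K_{01}=-2(1-|\bar\zeta|)_+$, with the weights $2,2,1$. So (5.3) reduces to the main result of that paper, its Eqs. (1.10)–(1.12).

Second, at small area Appendix B gives

$$W^{(1)}=\frac{\bar A^2}{2\pi^2}\Big[\frac{\pi^2}3\,\frac{\bar\theta^2-1}{(1+\bar\theta^2)^2}-\frac1{1+\bar\theta^2}\Big]+o(\bar A^2).\tag{5.4}$$

At lowest order in $\sigma$ this is $-(1+\pi^2/3)\bar A^2/2\pi^2$, the anomalous $\theta$-independent term of order $g^4$ found in [3]. At large $\bar\theta$ the same expression falls as $\bar\theta^{-2}$. Equation (5.4) thus shows explicitly why the expansions in $g^2$ and $1/\theta$ do not commute.

## 6 The large area asymptote

By (5.2), large areas are governed by small $\beta$. Set $p=1$, $L=\ln(1/|\beta|)$ and $\chi=4/(1+\mu^2)$. We shall show that, in the sector (5.1),

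$$-\beta\,\partial_\beta\mathcal Z_G=\frac{\chi^{2G+1}}4\,\frac{L^{2G-1}}{(2G-1)!}+O(L^{2G-2}).\tag{6.1}$$

### 6.1 Selection of the ladder

Let $k_{\min}$ be the smallest modulus of an internal momentum. By Appendix A, the operation $\beta\partial_\beta$ replaces $\rho$ in (4.6) by at most a constant times

$$\min\big(k_{\min}/|\beta|,\ |\beta|/k_{\min}\big)^{1/2}.\tag{6.2}$$

This factor fixes the product of the ratios $t_i$ below $p$ to be of order $|\beta|$. By (4.7), a sector with $r\geq1$ gaps of degree $\omega=0$ contributes $O(L^{r-1})$. A sector with none contributes a positive power of $|\beta|$.

Since $r\le\ell\le2G$, the leading term of (6.1) needs $r=\ell=2G$. It therefore comes from skeletons of $\Pi$ with undressed lines. It also needs a chain $H_0\subset\dots\subset H_{\ell-1}$, in which $H_i$ carries $p$, has $i$ loops, and satisfies $\omega(H_i)=0$.

By (4.9), $\omega(H)=0$ means that $H$ is connected and that every soft line entering it ends at $O$. Both incoming lines of each quartic vertex of $H$ are then hard. If there are $h$ such vertices, $H$ has $h+1-\nu$ loops.

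When $\nu=1$, one soft line enters $H$ and one leaves it. In a skeleton these must be the same line, so $H$ has $\ell-1$ loops. For $i\le\ell-2$ it follows that $H_i$ has $\nu=2$, contains $i+1$ quartic vertices, and has exactly two soft outgoing lines.

These conditions fix the graph. In $H_0$, the single quartic vertex $v_1$ receives the external line and the line leaving $O$. The vertex added in $H_1$ must receive both outgoing lines of $v_1$, and so on. We obtain the ladder

$$v_1\rightrightarrows v_2\rightrightarrows\dots\rightrightarrows v_{\ell-1}\rightrightarrows O,\tag{6.3}$$

with one line returning from $O$ to $v_1$.

The ladder has two ribbon versions, which differ by exchanging the lines entering $O$. Each vertex interchanges one index between the two lines passing through it. For even $\ell$, the original pairs of indices are restored after $O$. In one version the returning pair closes on itself and gives $n^2$. In the other it leaves through the external line, and no index loop closes. The ladder therefore has weight one.

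### 6.2 Evaluation

Let $k_i$ be the momentum of one of the two lines from $v_i$ to $v_{i+1}$. The two sectors with $r=\ell$ are

$$1>|k_1|>\dots>|k_{\ell-2}|>|q_1|>|q_2|$$

and its image under $q_1\leftrightarrow q_2$.

We may replace the integrand by its strongly ordered limit, and drop $\beta$ from every line except the softest. Each correction contains a positive power of a ratio of scales, and so loses at least one logarithm. In this limit, a vertex with incoming momenta close to $k$ and $-k$ equals $2|k|$. Summing over the signs of the momenta gives the following factors.

- The external line, the returning line and $v_1$ give $2\Delta(1)\Delta(-1)=\chi/2$.
- Each intermediate pair, with the vertex that follows it, gives $\int dk\,2|k|\,\Delta(k)\Delta(-k)=\chi\int d\ln|k|$.
- The line $q_1$ gives $\int dq_1\,\Delta(q_1)=(\chi/2)\int d\ln|q_1|$.
- The differentiated line gives $\int dq_2\,\beta\,\Delta(q_2)^2=\chi/2$.

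If the derivative acts on a harder line, two scales are tied to $|\beta|$ and the contribution is $O(L^{\ell-2})$.

The $\ell-1$ ordered logarithmic integrals yield $L^{\ell-1}/(\ell-1)!$. The total coefficient of the two sectors is $2(\chi/2)^3\chi^{\ell-2}=\chi^{\ell+1}/4$. This establishes (6.1).

Now integrate (5.2) by parts:

$$\bar A\,w_G=\int_{\mathcal H}\frac{d\beta}{2\pi i\,\beta}\,e^{\beta\bar A}\,\big(-\beta\,\partial_\beta\mathcal Z_G\big).$$

On $\mathcal H$ we have $L=\ln\bar A-\ln|\beta\bar A|$, and the exponential decays along both rays. The part with $|\beta|>1/2$ is exponentially small. Since $\int_{\mathcal H}e^{\beta\bar A}\,d\beta/2\pi i\beta=1$,

$$w_G=\frac{\chi^{2G+1}}{4\,(2G-1)!}\,\frac{\ln^{2G-1}\bar A}{\bar A}+O\Big(\frac{\ln^{2G-2}\bar A}{\bar A}\Big),\tag{6.4}$$

uniformly for bounded real $\mu$. With (1.3) and $\kappa=\mu\chi/2\pi$, this is (1.6).

At genus one the next term can be found directly from (5.3). Appendix B gives, for some $\delta>0$,

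$$W^{(1)}=\frac{4\mu^2\,e^{iA/\theta}}{\pi^2(1+\mu^2)^3}\ \frac{\ln\bar A+\gamma_E+\frac12\ln(1+\mu^2)+\mu\arctan\mu+O(\bar A^{-\delta})}{\bar A}.\tag{6.5}$$

This agrees with (1.6). It also shows that the phase of $W^{(1)}$ equals $A/\theta$ up to power corrections.

## 7 Conclusions

We have represented every term of the topological expansion of a rectangular loop by the finite sum (1.4). Its $1/\theta$ series converges for $\sigma\theta>1$, and its large area behaviour is (1.6). The area law thus fails at each subleading order, at any finite $\theta$. The phase $A/\theta$ is the commutator of the two translations in (2.5). In the planar term it is cancelled by the pole of $\Delta(1)$ at $\beta=-1-i\mu$. For $G\ge1$ the dominant singularity lies at $\beta=0$, and the phase survives.

The leading terms (1.6) can be summed in closed form:

$$\sum_{G\ge1}N^{-2G}\,W^{(G)}_{\rm leading}=e^{iA/\theta}\,\frac{\bar\theta^2}{1+\bar\theta^2}\,\frac{\kappa}{N\bar A}\,\sinh\Big(\frac\kappa N\ln\bar A\Big).\tag{7.1}$$

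This is the term-by-term limit of the nonplanar series for $N\to\infty$ at fixed $N^{-1}\ln\bar A$. At large $N^{-1}\ln\bar A$ the modulus of (7.1) behaves as $\bar A^{-1+\kappa/N}$, with an exponent invariant under $\bar\theta\to1/\bar\theta$.

We have not shown that such a power governs the theory at fixed $N$. In particular, we do not explain the nearly constant modulus reported at $N=1$ in [6, 7]. The extension to other contours also remains open.

## Appendix A. Bounds on the self-energy

We consider two settings. In the first, $j$ is regularized and $\beta,\mu>0$. In the second, $j=|k|$ and $(\beta,\mu)$ lies in the domain of (5.1). In both, $|\Delta|\le C/(|\beta|+|k|)$ and $|\Delta'|\le C|\Delta|^2$.

We show by induction that each coefficient of $\Sigma$ in $\lambda$ obeys

$$|\Sigma(p)|\le C,\qquad |\Sigma(p+\eta)-\Sigma(p)|\le C\Big|\frac\eta p\Big|^{1/2},\qquad |\beta\partial_\beta\Sigma|\le C\Big(\frac{|\beta|}{|\beta|+|p|}\Big)^{1/2},\tag{A.1}$$

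where $|\eta|\le|p|/2$. Assume (A.1) at lower orders. The lines of every skeleton then satisfy the bound used in (4.6).

**The derivative in $\beta$.** Acting on a line, $\beta\partial_\beta$ multiplies its bound by $C[|\beta|/(|\beta|+|k|)]^{1/2}$. Together with $\rho\le k_{\min}/(|\beta|+k_{\min})$, this gives the factor (6.2).

That factor makes the only gap with $\omega=0$ in (4.8) integrable. Thus $\int\beta\partial_\beta I_\Gamma$ is bounded. For $|\beta|<|p|$, we use instead

$$(|\beta|/k_{\min})^{1/2}=|\beta/p|^{1/2}\,(|p|/k_{\min})^{1/2}.$$

The last factor lowers the other degrees by at most $1/2$, and raises the vanishing degree to $1/2$. This gives the third bound in (A.1).

The formula $\partial_\beta\Sigma=\sum_\Gamma\lambda^\ell\int\partial_\beta I_\Gamma$ used here is immediate in the first setting. It passes to the second by dominated convergence and analytic continuation.

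**Shifts of $p$.** Route $p$ along a fixed path and change it by $\eta$. The integrand is a product of factors $k\hat\Delta(k)$ and $V/k_1k_2$. For $|\eta|\ll k_{\min}$, each factor changes by at most its own bound times $C(|\eta|/k_{\min})^{1/2}$.

For a line, this follows from the induction hypothesis. For a vertex with $|k_1|>\frac12\min(|q_1|,|q_2|)$, it follows from the Lipschitz continuity of $V$. For the remaining vertices it follows from (2.2) and

$$\frac V{k_1k_2}=\frac1{k_2}\int_0^1dt\,\big[j'(-q_2+(1-t)k_1)-j'(q_1-tk_1)\big],$$

which also covers $k_1=p\to0$. When $|\eta|$ is not small compared with $k_{\min}$, we bound the two integrands separately.

The difference of the integrands is therefore bounded by (4.6), taken at the two values of $p$, times $C(|\eta|/k_{\min})^{1/2}$. As above, all degrees become positive. This gives the second bound in (A.1).

For $\eta=-p$, the extra factor multiplied by $\rho$ is at most $C|p/\beta|^{1/2}$ times (6.2). Hence the subtracted integral in (4.5) converges absolutely and is $O(|p/\beta|^{1/2})$.

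**The value at $p=0$.** The integrand $I'_\Gamma(0,k)$ has overall degree $-1$, and all its gaps have $\omega\ge1$. Let $k_{\max}$ be its largest momentum. In each sector, the integrand with respect to the logarithms of the scales is at most

$$\frac{C\rho}{k_{\max}}\le\frac{C\,k_{\min}}{(|\beta|+k_{\min})(|\beta|+k_{\max})}.$$

Therefore $|\beta\,\Pi(0)|\le C$.

Equation (4.5) now gives $|\Sigma(p)|\le C$ for $|\beta|\ge|p|$. For smaller $|\beta|$, we integrate the third bound of (A.1) along a ray in $\beta$. This completes the induction.

## Appendix B. Asymptotes of the genus-one term

Let $\mu$ be real and $c=1+i\mu$. Put $e(q)=|q|+i\mu q$. Denote the two terms in the bracket of (5.3) by $Y_1$ and $Y_2$.

**Small area.** For $\beta\to\infty$, rescale all momenta by $\beta$. Then $(f_1+f_2)^2$ tends to $4$ for $q_1q_2>0$, and to zero otherwise. We use

$$\int_0^\infty\!\!\int_0^\infty\frac{dx\,dy}{(1+x)(1+y)(1+x+y)}=\frac{\pi^2}6,\qquad \int dq\,\Delta(q)^2=\frac2{\beta|c|^2}.$$

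It follows that

$$\mathcal Z_1\simeq\frac1{\beta^3}\Big[\frac{2\pi^2}3\big(c^{-2}+\bar c^{-2}\big)-\frac4{|c|^2}\Big].$$

The inverse Laplace transform gives (5.4).

**Large area.** For $\beta\to0$ and a Lipschitz test function, up to a positive power of $|\beta|$,

$$\Delta(q)\to\Lambda\,\delta(q)+{\rm Pf}\,\frac1{e(q)},\qquad \Lambda=\frac2{|c|^2}\Big[-\ln\beta+\tfrac12\ln(1+\mu^2)+\mu\arctan\mu\Big].$$

Here ${\rm Pf}$ subtracts the value of the test function at zero on $|q|<1$. The rule may be applied in two variables at once, because the mixed difference of a Lipschitz function is $O(|q_1q_2|^{1/2})$.

We have $f=1$ for $q<0$, $f=1-2q$ for $0<q<1$, and $f=-1$ for $q>1$. Thus $f_1+f_2$ vanishes on the line $k=0$. In $Y_1$, the point $q_1=q_2=0$ contributes $4\Lambda^2/\bar c$. Each of the lines $q_1=0$ and $q_2=0$ contributes $\Lambda$ times

$${\rm Pf}\!\int dq\,\frac{(1+f(q))^2}{e(q)\,e(q-1)}=\frac4{\bar c^2}\,{\rm Pf}\!\int_0^\infty\!\frac{dq}{q(1+q)}+\frac4{|c|^2}\,{\rm Pf}\!\int_0^1\!dq\,\frac{1-q}q=-\frac4{|c|^2}.$$

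Similarly, ${\rm Pf}\int dq\,(1-|q|)_+/e(q)=-2/|c|^2$. Up to constants and positive powers of $|\beta|$,

$$Y_1=\frac{4\Lambda^2}{\bar c}-\frac{8\Lambda}{|c|^2},\qquad Y_2=-2\Lambda^2+\frac{8\Lambda}{|c|^2}.$$

The linear terms cancel. Multiplying by $\Delta(1)^2\simeq c^{-2}$, we obtain

$$\mathcal Z_1=\frac{2\Lambda^2}{|c|^2}+{\rm const}+O(|\beta|^\delta).$$

Under (5.2), a constant gives zero, $-\ln\beta$ gives $1/\bar A$, and $\ln^2\beta$ gives $2(\ln\bar A+\gamma_E)/\bar A$. This yields (6.5).
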